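\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{pogorelov}{Pogorelov's Theorem}
\newtheorem*{schlafli}{Schl\"afli's Formula}

\DeclareMathOperator{\vol}{vol}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title{Comparing Volumes of Right-Angled Hyperbolic Polyhedra Block by Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Inoue: every compact right-angled polyhedron in hyperbolic 3--space can be reduced to L\"obell polyhedra by decompositions and edge surgeries, none of which increases volume. A right-angled polyhedron standing on one of its faces is tiled by truncated boxes whose volume obeys a concavity inequality. The volume estimates for both operations follow from this one inequality by a suitable choice of the face. The combinatorial part rests on an innermost 5--cycle argument. Only Pogorelov's theorem and Schl\"afli's formula are assumed.
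\end{abstract}

\maketitle

\section{Introduction}

By the work of Pogorelov \cite{Pog} and Andreev \cite{And}, a compact right-angled polyhedron in $\HH^3$ is determined by its combinatorial type, and the types which occur are easy to recognize. It is much harder to see how the volume depends on the type. Inoue \cite{I} brought order to these volumes with two operations. Edge surgery erases an edge, and decomposition cuts a polyhedron in two along a ring of faces. The purpose of this article is to give an elementary proof of his main result \cite[Theorem 9.1]{I}:

\smallskip

\noindent{\bf Theorem \ref{main}.} {\sl Every compact right-angled hyperbolic polyhedron $P_0$ begins a finite sequence $P_0,P_1,\dots,P_k$ of disjoint unions of such polyhedra in which each term arises from its predecessor by one decomposition or one edge surgery, all components of $P_k$ are L\"obell polyhedra, and
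$$\vol(P_0)\geq\vol(P_1)\geq\dots\geq\vol(P_k).$$}

The proof in \cite{I} has three separate parts. A long case analysis shows that one of the operations applies to any polyhedron not of L\"obell type. The inequality for decomposition is deduced, in a manifold cover, from the theorem of Agol, Storm and Thurston \cite{AST}, which depends on Perelman's work on Ricci flow. The inequality for edge surgery comes from a path of obtuse polyhedra, whose existence is proved by checking the Rivin--Hodgson conditions \cite{RH} for a family of spherical cone metrics. The last method remains in use; see Egorov \cite{E}.

Here the two inequalities will have a common proof. Once a face is chosen as the floor, a right-angled polyhedron is tiled by {\it blocks}, which in the Klein model are rectangular boxes with one corner cut off. The angle sums of the tiling are given by a simple combinatorial rule. A $3\times3$ matrix computation shows that replacing the blocks by others, without decreasing any angle sum, cannot increase the total volume. For the right choice of floor, both operations are replacements of this kind. No covers are taken, and nothing is deformed except a single block. The argument also shows that surgery on an edge of length $\ell$ lowers the volume by at least $\pi\ell/4$. The case analysis will be replaced by the study of one innermost 5--cycle and one local configuration in the dual triangulation.

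Several of the ideas have a history. The blocks are the three-dimensional counterparts of the triangles in Thurston's hyperbolic circle patterns \cite[Chapter 13]{Th}. The positivity in Lemma \ref{tangent} is the orthogonal case of the convexity found by Colin de Verdi\`ere \cite{CdV} for packings and by Chow and Luo \cite{CL} for patterns. The link between such convex functionals and hyperbolic volume is explained in \cite{S} and \cite{Z}. Bounding a volume from below by pieces with the correct angle sums is the method of Casson and Rivin \cite{R}, \cite{FG}, and Atkinson \cite{At} subdivides polyhedra by perpendiculars in a related way, starting from a vertex. What appears to be new is the use of this convexity, through the choice of floor, for Inoue's operations.

On the combinatorial side, Barnette \cite{Ba} and Butler \cite{Bu} gave generation theorems for the same class of graphs in 1974, and Buchstaber and Erokhovets \cite{BE} showed that only dodecahedra ever need to be split off. Lemmas \ref{split} and \ref{contract} are Inoue's, and the first step in the proof of Theorem \ref{reduce} uses the idea of his lemma that a good flat is very good \cite[Section 7]{I}. All that is needed from these sources is proved below.

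\section{Definitions and Notations}

Polyhedra are compact and convex. A right-angled polyhedron $P$ is trivalent, so it is dual to a simplicial triangulation $T$ of the sphere. The vertices of $T$ will be called {\it nodes} and identified with the faces of $P$. The edges and triangles of $T$ correspond to the edges and vertices of $P$. The {\it apexes} of an edge of $T$ are the third nodes of the two triangles containing it, and they are said to be {\it opposite} across that edge.

The two open discs bounded by a cycle of $T$ are its {\it sides}. A {\it chord} is an edge joining two nonconsecutive nodes of the cycle, and a {\it $k$--belt} is a chordless cycle of length $k\geq4$. Each node of a belt has a neighbor in each side, since otherwise there would be a chord. It is {\it flat} on a side if it has exactly one neighbor there.

\smallskip

\noindent{\bf Edge surgery} erases an edge of $P$ and merges the two faces containing it. Dually, it contracts an edge of $T$. An edge is {\it very good} if it lies on no 5--belt. (In a right-angled polyhedron the 5--belts are the prismatic 5--circuits of \cite{I}. The further requirement made there, that both apexes have degree at least 6, is automatic by Lemma \ref{basic}(a).)

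\smallskip

\noindent{\bf Decomposition} along a belt produces two triangulations $T_1$ and $T_2$. Each consists of the closure of one side together with a new node $N_i$ joined to every node of the belt. The term is used only when both $T_i$ are dual to right-angled polyhedra.

\smallskip

\noindent{\bf The L\"obell polyhedron} $L(n)$, $n\geq5$, has two $n$--gons separated by two rings of $n$ pentagons. Its dual has nodes $v,v',u_i,w_i$ $(i\in\mathbb Z/n)$ and triangles
\begin{equation}\label{lobell}
vu_iu_{i+1},\qquad u_iu_{i+1}w_i,\qquad w_{i-1}w_iu_i,\qquad v'w_iw_{i+1}.
\end{equation}

Computations will be made in the Klein model, the unit ball of $\RR^3$. A half-space $a\cdot x\leq\beta$ with $|a|^2-\beta^2=1$ has {\it normal} $(a,\beta)$. The product $a\cdot a'-\beta\beta'$ of two normals is $-\cos\theta$ if the half-spaces meet in a dihedral angle $\theta$, and is $-\cosh d$ if their intersection is the region between two planes at distance $d$. The geodesics perpendicular to the plane $b\cdot x=1$ lie on the lines through $b$. Perpendicularity to a plane or line through the origin has its Euclidean meaning.

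\section{Right-Angled Hyperbolic Polyhedra}

Two classical results will be used. The first is stated in dual form; see \cite{Pog}, \cite{And} and \cite{RHD}. For the second, see \cite{AVS}.

\begin{pogorelov}
A simplicial triangulation of the sphere, other than the boundary of a tetrahedron, is dual to a right-angled polyhedron in $\HH^3$ if and only if:
\begin{enumerate}
\item[(P1)] every 3--cycle bounds a triangle;
\item[(P2)] every 4--cycle has a chord.
\end{enumerate}
The polyhedron, with its labelled faces, is unique up to isometry. No tetrahedron is right-angled.
\end{pogorelov}

\begin{schlafli}
In a smooth family of polyhedra in $\HH^3$ of one combinatorial type, with edge lengths $\ell_e$ and dihedral angles $\theta_e$, one has $d\vol=-\frac12\sum_e\ell_e\,d\theta_e$.
\end{schlafli}

From now on $P$ is a right-angled polyhedron in $\HH^3$ and $T$ is its dual.

\begin{lemma}\label{basic}
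\begin{enumerate}
\item[(a)] The link of a node is a belt of length at least 5. In particular, opposite nodes are not adjacent.
\item[(b)] A 5--cycle with nodes in both sides is a belt.
\item[(c)] Let $x,y,z$ be consecutive on a belt. If a node $p$ off the belt is adjacent to $x$ and $z$, then $y$ is flat on the side containing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A chord of a link would violate (P1). A link of length 4 would therefore violate (P2), and one of length 3 would make $T$ a tetrahedron by (P1). Opposite nodes are two steps apart in a link.

(b) By (P1) and (P2), a cycle of length at most 4 has a side without nodes. A chord would cut one side of the 5--cycle into two discs bounded by such cycles, and one of these cycles would have nodes in both sides.

(c) The 4--cycle $xyzp$ has a chord, which must be $yp$. By (P1), $xyp$ and $yzp$ are triangles, and they are all the triangles at $y$ on that side.
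\end{proof}

\section{Blocks}

Let $h=(h_1,h_2,h_3)$ be a triple of positive numbers. With $\{i,j,k\}=\{1,2,3\}$, put
$$c_i=\cosh h_i,\quad s_i=\sinh h_i,\quad t=\sqrt{c_1^2+c_2^2+c_3^2-1},\quad m_i=t^2-c_i^2=c_j^2+s_k^2,$$
and let $b=(c_1,c_2,c_3)/t$. The {\it block} with {\it heights} $h$ is
$$K(h)=\{x\in\RR^3 : 0\leq x_i\leq b_i \text{ for } i=1,2,3,\ \ b\cdot x\leq1\}.$$
Since $|b|>1$ and $b_i^2+b_j^2<1$, this is a box with just the corner $b$ cut off. On it $|x|^2\leq b\cdot x\leq1$, and equality cannot hold in both places, so $K(h)$ is a compact polyhedron in $\HH^3$. Denote its volume by $V(h)$.

Let $e_1,e_2,e_3$ be the standard basis. The normals of the faces $x_i=0$, $x_i=b_i$ and $b\cdot x=1$ are
$$(-e_i,0),\qquad (te_i,c_i)/\sqrt{m_i},\qquad (c_1,c_2,c_3,t).$$
Taking products shows that all dihedral angles are right except along the three edges $x_i=b_i$, $x_j=b_j$. Such an edge is the common perpendicular of the faces $x_k=0$ and $b\cdot x=1$, and has length $h_k$. Its dihedral angle $\alpha_k=\alpha_k(h)$ satisfies
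\begin{equation}\label{angle}
\cos\alpha_k=\frac{c_ic_j}{\sqrt{m_im_j}},\qquad \tan\alpha_k=\frac{t\,s_k}{c_ic_j},
\end{equation}
where the second formula follows from $m_im_j=c_i^2c_j^2+t^2s_k^2$.

\begin{lemma}\label{tangent}
For any two positive triples $h$ and $g$,
$$V(g)\leq V(h)-\frac12\sum_{k=1}^3h_k\bigl(\alpha_k(g)-\alpha_k(h)\bigr).$$
\end{lemma}

\begin{proof}
Differentiating $\log\cos\alpha_k$ and using \eqref{angle} gives
$$\frac{\partial\alpha_k}{\partial h_k}=\frac{c_1c_2c_3}{t}\left(\frac1{m_i}+\frac1{m_j}\right),\qquad \frac{\partial\alpha_k}{\partial h_i}=-\frac{s_is_kc_j}{t\,m_j}.$$
The Jacobian $J$ of $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ is thus symmetric with positive diagonal. As $s_is_k<c_ic_k$, it is strictly diagonally dominant, hence positive definite.

Let $\delta=g-h$ and $h(u)=h+u\delta$ for $0\leq u\leq1$. By Schl\"afli's formula,
$$\frac{d}{du}\Bigl(V(h(u))+\tfrac12\,h\cdot\alpha(h(u))\Bigr)=\tfrac12\,\bigl(h-h(u)\bigr)\cdot J\delta=-\frac u2\,\delta\cdot J\delta\leq0.$$
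Now compare $u=1$ with $u=0$.
\end{proof}

Choose a face of $P$ and call it the {\it floor}. The faces adjacent to it are {\it walls}, and the remaining faces are {\it ceiling faces}. A vertex of $P$ is {\it upper} if its three faces are all ceiling faces. For a ceiling face $F$, let $h_F>0$ be its distance from the floor, let $\nu(F)$ be the number of walls adjacent to it, and set
$$\Theta_F=2\pi/2^{\nu(F)}.$$
For an upper vertex $v$, let $h^v$ be the triple $(h_F)_{F\ni v}$. The heights and angles of the block $K(h^v)$ will be indexed by the three faces at $v$.

\begin{lemma}\label{tiling}
With sums running over upper vertices,
$$\vol(P)=\sum_vV(h^v),\qquad\text{and}\qquad\sum_{v\in F}\alpha_F(h^v)=\Theta_F\quad\text{for each ceiling face }F.$$
\end{lemma}

\begin{proof}
Because the angles of $P$ are right, a direction pointing into $P$ from a point of a face projects orthogonally to zero or to a direction pointing into that face. So a shortest segment from a point of $P$ to a face is perpendicular to the face: otherwise it could be shortened by sliding its endpoint. The faces are right-angled polygons, and the same holds for a shortest segment from a point of a face to one of its edges.

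Let $F$ be a ceiling face. A shortest segment $\sigma$ from $F$ to the floor lies in $P$ and, by the above, is the common perpendicular of their planes. Let $p_F$ be its endpoint in $F$. If another face $G$ contains $p_F$, then $G$ is perpendicular to $F$, so it contains $\sigma$, meets the floor, and is a wall. Conversely, reflection in a wall adjacent to $F$ preserves the planes of $F$ and of the floor. It therefore fixes $p_F$, which must lie on that wall. Thus $p_F$ lies on exactly those edges of $F$ which belong to walls, and the total angle of $F$ at $p_F$ is $\Theta_F$.

Join $p_F$ to the nearest point of each edge of $F$. These perpendiculars cut $F$ into pieces $Q_{F,v}$, one at each vertex $v$ of $F$. If $v$ is on a wall, then $p_F$ lies on an edge at $v$ and the piece degenerates to the segment from $p_F$ to $v$. So $F$ is tiled by the pieces at its upper vertices.

Call a geodesic {\it vertical} if it is perpendicular to the plane of the floor. The plane of a wall is a union of vertical geodesics, and the plane of the floor lies strictly inside the half-space of each ceiling face. Hence the vertical geodesic through a point of $P$ meets $P$ in a segment which runs from the floor to the ceiling and touches the ceiling only at its top. In other words, $P$ is the disjoint union of the vertical segments hanging from the points of the ceiling.

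Finally, let $v$ be an upper vertex, with faces $F_1,F_2,F_3$. Place $v$ at the origin, with $F_i$ in the plane $x_i=0$ and $P$ in the positive octant, and use the notation of the block $K(h^v)$. The normal of the floor has product $-c_i$ with $(-e_i,0)$, and $v$ is inside its half-space, so this normal is $(c_1,c_2,c_3,t)$. The floor therefore lies in $b\cdot x=1$, and the vertical geodesics lie on the lines through $b$. It follows that $p_{F_k}=b-b_ke_k$, and that $Q_{F_k,v}$ is the face $x_k=0$ of the box $\prod_i[0,b_i]$. The box is the union of the segments joining $b$ to these three faces. So the part of $P$ hanging from the three pieces at $v$ is exactly $K(h^v)$.

The blocks $K(h^v)$ thus tile $P$, which proves the first formula. The angle of $Q_{F,v}$ at $p_F$ is $\alpha_F(h^v)$, which proves the second.
\end{proof}

Applying Lemma \ref{tangent} at every upper vertex and adding, Lemma \ref{tiling} gives the inequality on which both volume estimates rest.

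\begin{theorem}\label{compare}
Assign to each upper vertex $v$ of $P$ any positive triple $g^v$, indexed by the faces at $v$, and put $\Theta'_F=\sum_{v\in F}\alpha_F(g^v)$. Then
$$\sum_vV(g^v)\leq\vol(P)-\frac12\sum_Fh_F\,(\Theta'_F-\Theta_F),$$
where $F$ runs over the ceiling faces. \qed
\end{theorem}

\section{Decomposition}

\begin{lemma}\label{split}
If a 5--belt of $T$ has no flat node on either side, then $P$ decomposes along it into two right-angled polyhedra, each with fewer faces than $P$.
\end{lemma}

\begin{proof}
Each side contains at least two nodes, so $T_i$ is not a tetrahedron and has fewer nodes than $T$. As the belt is chordless, the cycles of $T_i$ avoiding $N_i$ inherit (P1) and (P2) from $T$, and every 3--cycle through $N_i$ bounds a triangle. A chordless 4--cycle $N_i\,x\,p\,z$ would have $p$ off the belt and $x,z$ nonconsecutive on it. Since the belt has length 5, a single node $y$ lies between $x$ and $z$. By Lemma \ref{basic}(c) it is flat, a contradiction.
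\end{proof}

\begin{theorem}\label{decomp}
If $P$ decomposes into $P_1$ and $P_2$ along a belt of any length, then
$$\vol(P)\geq\vol(P_1)+\vol(P_2).$$
\end{theorem}

\begin{proof}
Choose a node of the belt as the floor of all three polyhedra. Then $N_i$ is a wall of $P_i$. Two other nodes of $T_i$ are adjacent in $T_i$ exactly when they are adjacent in $T$, so each keeps its status as floor, wall or ceiling face. Every triangle of $T$ lies in exactly one $T_i$, and the new triangles contain a wall. Hence the upper vertices of $P$ are those of $P_1$ together with those of $P_2$.

Assign to each upper vertex the heights $g^v$ which it has in $P_1$ or $P_2$. By Lemma \ref{tiling}, $\sum_vV(g^v)=\vol(P_1)+\vol(P_2)$. A ceiling face $F$ off the belt occurs in one $P_i$, with unchanged neighbors, so $\Theta'_F=\Theta_F$. A ceiling face $F$ on the belt occurs in both. In each it is adjacent to at most $\nu(F)+1$ walls, the only new one being $N_i$, so $\Theta'_F\geq\frac12\Theta_F+\frac12\Theta_F=\Theta_F$. Theorem \ref{compare} completes the proof.
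\end{proof}

\section{Edge Surgery}

\begin{lemma}\label{contract}
Surgery on a very good edge of $P$ yields a right-angled polyhedron with one face fewer.
\end{lemma}

\begin{proof}
Contract the very good edge $AB$ of $T$ to a node $M$. By (P1), the only common neighbors of $A$ and $B$ are the two apexes, so the result $T'$ is a simplicial triangulation. It has at least five nodes, by Lemma \ref{basic}(a).

Let $Z$ be a 3--cycle or a chordless 4--cycle of $T'$. Suppose first that $Z$ avoids $M$, or that one of $A,B$ is adjacent to both neighbors of $M$ on $Z$. Then $Z$ lifts to a chordless cycle of the same length in $T$. This lift bounds a triangle by (P1) and (P2), and hence so does $Z$. In the remaining case, replacing $M$ by the edge $AB$ lifts $Z$ to a belt of length 4 or 5 through $AB$, which is impossible. So $T'$ satisfies (P1) and (P2).
\end{proof}

\begin{theorem}\label{surgery}
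If surgery on an edge $e$ of $P$, of length $\ell$, yields a right-angled polyhedron $P'$, then
$$\vol(P)\geq\vol(P')+\frac{\pi}{4}\,\ell.$$
\end{theorem}

\begin{proof}
Let $e=A\cap B$, and let $C$ and $D$ be the faces at the ends of $e$. Choose $C$ as the floor of both $P$ and $P'$. The surgery merges the two walls $A$ and $B$, so $P$ and $P'$ have the same ceiling faces and the same upper vertices. Assign to each upper vertex the heights $g^v$ which it has in $P'$, so that $\sum_vV(g^v)=\vol(P')$.

By (P1) and Lemma \ref{basic}(a), $D$ is a ceiling face and is the only one adjacent to both $A$ and $B$. So $\nu(D)$ drops from 2 to 1, and no other value of $\nu$ changes. That is, $\Theta'_D-\Theta_D=\pi/2$ and $\Theta'_F=\Theta_F$ for $F\neq D$. Since $e$ is perpendicular to $C$ and $D$, one has $h_D=\ell$. Now apply Theorem \ref{compare}.
\end{proof}

\section{Polyhedra Without Reductions}

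Call a node {\it small} if it has degree 5 and {\it large} otherwise.

\begin{theorem}\label{reduce}
If every edge of $T$ lies on a 5--belt, and every 5--belt has a flat node on some side, then $P$ is a L\"obell polyhedron.
\end{theorem}

\begin{proof}
{\bf Step 1:} {\sl Every 5--belt is the link of a small node.}

\smallskip

Call a 5--belt {\it nontrivial} if each side contains at least two nodes. Any other 5--belt is a link, so suppose that a nontrivial one exists. Choose a nontrivial belt $Z=z_0z_1z_2z_3z_4$ and a side $X$ on which some node, say $z_1$, is flat, in such a way that $X$ contains as few nodes as possible. Let $Y$ be the other side, and let $p$ be the neighbor of $z_1$ in $X$.

Pushing $Z$ across the triangles $z_0z_1p$ and $z_1z_2p$ gives the cycle $Z'=z_0\,p\,z_2z_3z_4$. One side $X'$ of it contains the nodes of $X$ other than $p$, and the other contains $z_1$ and the nodes of $Y$. By Lemma \ref{basic}(b), $Z'$ is a belt. Thus $p$ has only three neighbors on $Z$, and so at least two in $X'$. Therefore $Z'$ is nontrivial, and by minimality none of its nodes is flat on $X'$.

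The edge $z_1p$ lies on some 5--belt $z_1\,p\,q\,r\,s$. Being chordless, this belt avoids the common neighbors $z_0$ and $z_2$ of $z_1$ and $p$. Hence $q\in X'$ and $s\in Y$, and so $r$ lies on $Z$. It is $z_3$ or $z_4$, and by symmetry it may be assumed to be $z_3$. Now $q$ is adjacent to $p$ and $z_3$, so $z_2$ is flat on $X'$ by Lemma \ref{basic}(c). This contradiction completes Step 1.

It follows that every edge has a small apex. Equivalently:
\begin{equation}\tag{$*$}
\text{a node opposite to a large node is small.}
\end{equation}

\noindent{\bf Step 2:} {\sl If some node $v$ has only small neighbors, then $P$ is a L\"obell polyhedron.}

\smallskip

Let $u_1\dots u_n$ be the link of $v$, and let $w_i$ be opposite to $v$ across $u_iu_{i+1}$. The $w_i$ are not adjacent to $v$. They are distinct, for otherwise one of them would be adjacent to two nonadjacent nodes of the link and would form a chordless 4--cycle with them and $v$. As $u_i$ is small, $w_{i-1}w_iu_i$ is a triangle. So the first three families of triangles in \eqref{lobell} are present, and they form a disc bounded by the cycle $W=w_1\dots w_n$. It remains to see that $W$ is the link of a node $v'$ outside this disc.

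If $v$ is large, then each $w_i$ is small by $(*)$, and so has exactly one edge outside the disc. For $w_i$ and $w_{i+1}$ these edges lead to the same node, namely the outer apex of $w_iw_{i+1}$. So they all lead to one node $v'$, whose link is $W$.

If $v$ is small, then $n=5$. A chord of $W$ would have the form $w_{i-1}w_{i+1}$, and by (P1) it would give $w_i$ degree 4. So $W$ is a 5--belt. By Step 1 it is the link of a node, which lies outside the disc since there are six nodes inside.

\smallskip

\noindent{\bf Step 3:} {\sl Some node has only small neighbors.}

\smallskip

If no node is large, any node will do, and if no two large nodes are adjacent, any large node will do. So let $x$ and $y$ be adjacent and large. The edge $xy$ has a small apex $a$, with link $x\,y\,b\,c\,d$. Any two nonconsecutive nodes in the link of a small node are opposite, so $b$, $c$ and $d$ are small by $(*)$. Let $p$ and $q$ be opposite to $a$ across $bc$ and $cd$ respectively. The link of the small node $b$ contains the path $y\,a\,c\,p$, so $p$ is opposite to $y$ and is small. Likewise $q$ is opposite to $x$ and is small. The five neighbors of $c$ are $p,b,a,d,q$, all of which are small.
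\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
Every compact right-angled hyperbolic polyhedron $P_0$ begins a finite sequence $P_0,P_1,\dots,P_k$ of disjoint unions of such polyhedra in which each term arises from its predecessor by one decomposition or one edge surgery, all components of $P_k$ are L\"obell polyhedra, and
$$\vol(P_0)\geq\vol(P_1)\geq\dots\geq\vol(P_k).$$
Each surgery is made on a very good edge and strictly lowers the volume.
\end{theorem}

\begin{proof}
Use induction on the number of faces. If $P_0$ is a L\"obell polyhedron, take $k=0$. Otherwise, by Theorem \ref{reduce}, it has a very good edge or a 5--belt without flat nodes. Lemma \ref{contract} or Lemma \ref{split} replaces it by one or two right-angled polyhedra, each with fewer faces. Theorem \ref{surgery} or Theorem \ref{decomp} gives the required inequality. Apply the inductive hypothesis to the new polyhedra, one after the other.
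\end{proof}

Inoue's application \cite[Corollary 9.2]{I} can be recovered as well. The proof uses the values $\vol(L(5))=4.306\ldots$ and $\vol(L(6))=6.023\ldots$ given by Vesnin's formula \cite{V}.

\begin{corollary}
Among compact right-angled hyperbolic polyhedra, the dodecahedron $L(5)$ has the least volume and $L(6)$ comes next.
\end{corollary}

\begin{proof}
Stand $L(n)$ on an $n$--gon. By symmetry and Lemma \ref{tiling}, it consists of $n$ congruent blocks with angles $2\pi/n,\pi/4,\pi/4$. Lemma \ref{tangent} shows that the block of $L(n)$ has less volume than that of $L(n+1)$, so $\vol(L(n))$ is strictly increasing.

Now apply Theorem \ref{main} to a polyhedron $P_0$ not of L\"obell type. If a decomposition occurs, then $\vol(P_0)\geq2\vol(L(5))>\vol(L(6))$. If not, then $P_k$ is a single $L(n)$, and $n\geq6$ because the last surgery creates a face with at least $5+5-4$ edges. In this case $\vol(P_0)>\vol(L(n))\geq\vol(L(6))$.
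\end{proof}

\end{document}
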